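\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
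\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\CH}{\mathrm{CH}}
\numberwithin{equation}{section}

\title{Even spin curves and orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of one-pointed even spin curves of
genus five and six, and that of two-pointed even spin curves of genus
five, are rational. We also show that the moduli space of unpointed
even spin curves of genus five has an integral decomposition of the
diagonal. The proofs describe these spin curves by configurations of
subspaces in a quadratic space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over $\mC$. In this introduction we recall the rationality
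problem for even spin curves, state our results, and explain the
construction on which they rest.

\subsection{Moduli of even spin curves}~

Let $\sS_g^+$ be the coarse moduli space of pairs $(C,\theta)$, where
$C$ is a smooth curve of genus $g$ and $\theta$ is a line bundle with
$\theta^{2}\simeq\omega_C$ and $h^0(\theta)$ even. It is irreducible,
and at its general point $\theta$ is {\em ineffective}, that is,
$H^0(\theta)=H^1(\theta)=0$. Put
\[
\sS^+_{g,n}:=\sS_g^+\times_{\sM_g}\sM_{g,n}.
\]
Thus $\sS^+_{g,1}$ is birationally the universal even spin curve.

Farkas \cite{F} showed that $\sS_g^+$ is of general type for
$g\geq 9$. Farkas and Verra \cite{FV} showed that it has Kodaira
dimension zero for $g=8$ and is uniruled for $g\leq 7$. Less is known
about rationality. The space $\sS_3^+$ is rational, being birational
to $\sM_3$ by the Scorza map \cite{DK}, and $\sS_4^+$ is rational by a
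theorem of Takagi and Zucconi \cite{TZ}. In genus five, the strongest
result known to us is the recent theorem of Carasca and Robu
\cite[Theorem 1.2]{CR} that $\sS^+_{5,1}$ is unirational. We know of no
earlier rationality result for any $\sS^+_{g,n}$ with $g\geq 5$.

\subsection{Rationality of the pointed moduli spaces}~

Our first result settles the rationality problem for the universal even
spin curve in genus five and six.

\begin{thm}[=Theorems \ref{thm:five} and \ref{thm:six}]
\label{thm:main1}
The moduli spaces $\sS^+_{5,1}$, $\sS^+_{5,2}$ and $\sS^+_{6,1}$ are
rational.
\end{thm}

In genus five we obtain simple models. The spaces $\sS^+_{5,1}$ and
$\sS^+_{5,2}$ are birational to
\[
\mP(\so_{10})/P_4\quad\text{and}\quad\mP(\so_{11})/P_5
\]
respectively, where $P_k$ is the stabilizer of an isotropic
$k$-dimensional subspace, acting by conjugation.

\subsection{Decomposition of the diagonal}~

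\begin{defn}
A smooth projective variety $X$ has an {\em integral decomposition of
the diagonal} if $[\Delta_X]=[X\times x]+Z$ in the Chow group of
$X\times X$, where $x$ is a point and $Z$ is supported on $Y\times X$
for a proper closed subset $Y$.
\end{defn}

This is equivalent to the universal triviality of $\CH_0(X)$. It holds
if $X$ is stably rational, but it can fail for unirational varieties,
for instance the Artin--Mumford threefolds (see \cite{AB}).

\begin{thm}[=Theorem \ref{thm:diag}]
\label{thm:main2}
For large $m$, there are dominant rational maps
$\mP^{12+m}\dashrightarrow\sS_5^+\times\mP^m$ of degrees $5$ and $8$.
Hence every smooth projective model of $\sS_5^+$ has an integral
decomposition of the diagonal.
\end{thm}

We do not decide whether $\sS_5^+$ itself is rational, or even stably
rational. Theorem \ref{thm:main2} shows that neither zero-cycles nor
unramified cohomology can give an obstruction.

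\subsection{Residue pairings}~

Following Mumford \cite{Mum}, we use residues to put a quadratic form
on the sections of a twist of $\theta$ along a divisor $D$. The global
sections then form a maximal isotropic subspace. We take a plane model
of $C$ whose singular points all lie on a conic, and let $D$ be cut out
by this conic. The singular points give an orthogonal decomposition of
the quadratic space. Since $\theta$ is ineffective, these data determine
$(C,\theta)$, and a dimension count shows that they satisfy no further
condition. The same idea applies to a curve of genus five together with
a singular quadric containing it. This gives the map of degree $5$ in
Theorem \ref{thm:main2}.

When all the orthogonal summands are lines, such data are the
self-associated point sets of \cite{EP}. For these, R\'{\i}os Ortiz
\cite[Proposition 4.3]{RO} passes from an orthogonal Grassmannian to a
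linear action of a parabolic subgroup. We use the same device in
Proposition \ref{prop:adjoint}, with the adjoint representation. The
group which appears in Section \ref{section:diag} is related to
algebras of degree $8$ and exponent $2$. Proposition \ref{prop:BH} is an
analogue of the results of Saltman--Tignol \cite{ST} and Beneish
\cite{Ben} on such algebras, and we prove it directly.

\section{Preliminaries}

\subsection{Rational quotients}~

\begin{conv}
We write $\approx$ for birational and $\sim$ for stable birational
equivalence. For a linear algebraic group $G$ acting on an irreducible
variety $X$, we denote by $X/G$ a variety with function field
$\mC(X)^G$; it separates general orbits by Rosenlicht's theorem. We
denote by $\OG(k,m)$ the variety of isotropic $k$-dimensional subspaces
of a non-degenerate quadratic space of dimension $m$. We fix a
component $\OG^+(k,2k)$ of $\OG(k,2k)$, and we put
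$G\wr\fS_n:=G^n\rtimes\fS_n$.
\end{conv}

We use the following standard facts. For (1) and (2), which hold over
any field of characteristic zero, see \cite[\S 3]{CTS}. For (3), see
\cite{Mi}.

\begin{prop}
\label{prop:tools}
\begin{enumerate}[$(1)$]
\item {\em (No-name lemma)} If $G$ acts generically freely on $X$, then
every $G$-linearized vector bundle $\sE$ on $X$ has a basis of invariant
rational sections. In particular, if $\sE$ has rank $r$, then
$\sE/G\approx X/G\times\mA^r$ and $\mP(\sE)/G\approx X/G\times\mP^{r-1}$.
\item {\em (Slice lemma)} If $X\dashrightarrow G/G'$ is an equivariant
rational map with irreducible fiber $X'$ over the base point, then
$X\approx G\times^{G'}X'$ and $X/G\approx X'/G'$.
\item {\em (Miyata)} If $G\subset\GL(V)$ is triangularizable, then $V/G$
is rational. Adjoining the scalars, so is $\mP(V)/G$.
\end{enumerate}
\end{prop}

By (1), the stable birational class of $V/G$ is the same for all
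generically free representations $V$. We denote it by $BG$.

\begin{lem}
\label{lem:section}
Let $U$ be a representation of $G$, and let $U'\subset U$ be a point or
a linear subspace stable under a closed subgroup $G'$. If
$G\times^{G'}U'\to U$ is birational, then $BG\sim BG'$.
\end{lem}

\begin{proof}
For a generically free representation $V$ of $G$, we have
$(U\times V)/G\approx(U'\times V)/G'$.
\end{proof}

\begin{lem}
\label{lem:criterion}
Let $M$, $M'$ and $X$ be irreducible varieties, with $G$ acting on $X$
and $\dim M=\dim X-\dim G$. Let $M'\to M$ be dominant and quasi-finite,
and let $\psi\colon M'\to X$ be a morphism. Assume that each $\psi(m)$
has trivial stabilizer, and that $\psi(m_1)$ and $\psi(m_2)$ lie in the
same orbit if and only if $m_1$ and $m_2$ have the same image in $M$.
Then $G$ acts generically freely on $X$, and $M\approx X/G$.
\end{lem}

\begin{proof}
The map $G\times M'\to X$ has finite fibers, so it is dominant. Hence
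the action is generically free and $M'\dashrightarrow X/G$ is defined
and dominant. On an open subset it has the same fibers as $M'\to M$.
In characteristic zero, the two maps therefore define the same subfield
of $\mC(M')$.
\end{proof}

In our applications $M$ is a moduli space, and $M'$ is a finite cover of
an open subset over which the spin curves form a family and the
required frames can be chosen. We will only describe $\psi$ on points.

\subsection{Plane models with singular points on a conic}
\label{subsection:models}~

Let $\Sigma$ be a smooth quartic del Pezzo surface and $R\subset\Sigma$
a line. The five lines $E_1,\dots,E_5$ meeting $R$ are disjoint. Their
contraction $\Sigma\to\mP^2$ maps $R$ isomorphically to a smooth conic,
which we again call $R$, and maps $E_i$ to a point $t_i\in R$. We attach
such a pair $(\Sigma,R)$ canonically to a general pointed curve.

Let $(C,p,q)\in\sM_{5,2}$ or $(C,p)\in\sM_{5,1}$ be general; in the
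second case put $q=p$. The canonical curve $C\subset\mP^4$ is the base
locus of a net of quadrics. Let $R$ be the line spanned by the divisor
$p+q$, and $\Sigma$ the base locus of the pencil of quadrics of the net
containing $R$. We claim that $\Sigma$ is smooth, that $R|_C=p+q$, and
that $C$ meets each $E_i$ transversally at two points outside $R$.
Indeed, start from a general $(\Sigma,R)$ and $n=2$ or $1$ general points
of $R$. By Bertini's theorem, a general $C\in|-2K_\Sigma|=\mP^{12}$
containing the subscheme $p+q$ of $R$ is smooth and has these
properties. These data depend on $2+n+10=\dim\sM_{5,n}$ moduli, and
they are determined by the pointed curve. This proves the claim.

Let $(C,p)\in\sM_{6,1}$ be general. Then $C$ lies on a unique smooth
quintic del Pezzo surface, as a member of $|-2K|$ (see \cite{SB}). Let
$\Sigma$ be the blow-up of this surface at $p$, and $R$ the exceptional
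curve. The $E_i$ are the strict transforms of the five conics through
$p$. Each of these conics cuts out on $C$ a general member of a $g^1_4$.
Hence, on $\Sigma$, we have $R|_C=p$, and $C$ meets each $E_i$
transversally at three points outside $R$.

In each case we obtain a morphism $\varphi\colon C\to\mP^2$, birational
onto a curve of degree $d$, and a divisor
$D:=\varphi^*R=(R+\sum E_i)|_C$ of degree $2d$:
\[
\begin{array}{c|ccc}
(g,n)& d & \deg E_i|_C & R|_C\\ \hline
(5,2)& 6&2&p+q\\
(5,1)& 6&2&2p\\
(6,1)& 8&3&p
\end{array}
\]

\section{Rationality of the pointed moduli spaces}

\subsection{Restriction to the conic}
\label{subsection:conic}~

Let $\varphi$ be as in \ref{subsection:models}, and let $\theta$ be an
ineffective theta characteristic on $C$. Put
\[
\sF:=\varphi_*\theta\otimes\sO_{\mP^2}(1),\quad \sW:=\sF|_R,\quad
V:=H^0(\sF),\quad W:=H^0(\sW).
\]
Then $\dim V=d$ and $\dim W=2d$, and restriction embeds $V$ in $W$.
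Choose an equation $r$ of $R$ and an isomorphism
$\theta^2\simeq\omega_C$. The formula
\[
\langle s,s'\rangle:=\sum_{x\in D}\Res_x\frac{ss'}{\varphi^*r}
\]
defines a non-degenerate symmetric form on $W$. Other choices only
rescale it, which does not change the isometry class of any of the data
below. The stalks of $\sW$ are mutually orthogonal, and functions on $R$
act on them by self-adjoint operators. By the residue theorem, $V$ is a
maximal isotropic subspace.

\begin{lem}
\label{lem:recover}
The triple $(R,\sW,V)$ determines $(C,\theta,\varphi)$ up to isomorphism.
If $C$ has no non-trivial automorphism, then every automorphism of the
triple is the identity on $R$ and a scalar on $W$.
\end{lem}

\begin{proof}
The sheaf $\sF$ is pure of dimension one, and $\sF(-1)$ has no
cohomology. Hence it has a linear resolution
(\cite[Proposition 1.11]{Bea})
\[
0\to V'\otimes\sO_{\mP^2}(-1)\to V\otimes\sO_{\mP^2}\to\sF\to0,
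\]
where $V'$ is the kernel of $V\otimes H^0(\sO_{\mP^2}(1))\to H^0(\sF(1))$.
Since $H^0(\sF(-1))=0$, the restriction $H^0(\sF(1))\to H^0(\sW(1))$ is
injective. Therefore
\[
V'=\ker\bigl(V\otimes H^0(\sO_{\mP^2}(1))\to H^0(\sW(1))\bigr).
\]
An isomorphism of conics extends uniquely to their planes. Thus an
isomorphism of triples extends to an isomorphism of the sheaves $\sF$,
and it is induced by the latter because $V$ generates $\sW$. Now $C$ is
the normalization of the support of $\sF$, and $\theta$ is
$\varphi^*\sF(-1)$ modulo torsion. The last assertion follows from
$\End(\sF)=\mC$.
\end{proof}

Let $W_i$ be the stalk of $\sW$ at $t_i$ and put
$W':=W_1\oplus\dots\oplus W_5$. Let $W_p$ and $W_q$ be the stalks at
$\varphi(p)$ and $\varphi(q)$. We choose a coordinate $t$ on $R$ with a
pole at $\varphi(p)$, and regard the $t_i$ as numbers. We require
$t(\varphi(q))=0$ if $n=2$, and $\sum t_i=0$ if $n=1$. Then $t$ is unique
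up to a scalar.

\begin{prop}
\label{prop:models}
There are birational equivalences
\begin{align*}
\sS^+_{5,2}&\approx\bigl(\mP^4\times\OG(5,11)\bigr)/
 \bigl((\Or_2\wr\fS_5)\times\Or_1\bigr),\\
\sS^+_{6,1}&\approx\bigl(\mP^3\times\OG(7,15)\bigr)/(\Or_3\wr\fS_5),\\
\sS^+_{5,1}&\approx\bigl(\mA^4\times\OG^+(6,12)\bigr)/
 \bigl(((\Or_2\wr\fS_5)\cap\SO_{10})\times\SO_2\bigr).
\end{align*}
Here the first factors parameterize $(t_1,\dots,t_5)$. The wreath
products act on them through $\fS_5$, and $\SO_2$ acts on $\mA^4$ by
scalars. In each case the group modulo $\pm1$ acts generically freely.
\end{prop}

\begin{proof}
For $(g,n)=(5,2)$ we record $(t_1:\dots:t_5)$ and $V\cap(W'\oplus W_p)$.
For $(g,n)=(6,1)$ we record $(t_1:\dots:t_5)$ and $V\cap W'$. In both
cases the intersection is maximal isotropic, and it determines $V$ up to
the sign change of the omitted one-dimensional summand. The stated
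groups account for the numbering of the $t_i$ and the choice of
orthonormal frames of the summands.

For $(g,n)=(5,1)$, the function $1/t$ acts on the plane $W_p$ by a
non-zero self-adjoint operator of square zero. It therefore has the form
$\langle e,\cdot\rangle e$ with $e$ isotropic. We choose frames in which
it is a fixed operator $\nu$ and in which $V\in\OG^+(6,12)$. The
isometries of $W_p$ which normalize the line $\mC\nu$ form $\SO_2$. If
$h\nu h^{-1}=\chi(h)\nu$, then changing the frame by $h$ replaces $t$ by
$\chi(h)t$. This gives the third group action.

By Lemma \ref{lem:recover}, in all three cases the orbit determines the
pointed spin curve, and the stabilizer is $\{\pm1\}$. The numbers
$\dim X-\dim G$ are
\[
4+15-5=14,\qquad 3+28-15=16,\qquad 4+15-6=13.
\]
They equal $3g-3+n$, so Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Genus five}~

Put $G:=\SO_{10}/\pm1$ and $Y:=\OG(4,10)$ if $n=1$. Put $G:=\SO_{11}$ and
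$Y:=\OG(5,11)$ if $n=2$. Let $\fg$ be the Lie algebra of $G$.

\begin{prop}
\label{prop:adjoint}
For $n=1,2$, we have $\sS^+_{5,n}\approx(Y\times\mP(\fg))/G$.
\end{prop}

\begin{proof}
Let $T\subset G$ be the maximal torus given by $W_1,\dots,W_5$, with Lie
algebra $\ft$ and normalizer $N$. For $n=2$, Proposition
\ref{prop:models} says that $\sS^+_{5,2}\approx(Y\times\mP^4)/N$.

For $n=1$, a general $V\in\OG^+(6,12)$ meets $W'$ in a subspace $U\in Y$,
and $V/U$ is the graph of an anti-isometry $U^\perp/U\to W_p$, where
$U^\perp$ is taken in $W'$. Thus an open subset of $\OG^+(6,12)$ is an
$\SO_2$-torsor over $Y$. Hence $\sS^+_{5,1}\approx\sE/N$, where $\sE$ is
the associated $N$-linearized vector bundle with fiber $\mA^4$. In both
cases $N$ acts generically freely on the total space over $Y$.

We show that $N$ acts generically freely on $Y$ itself. The torus $T$
acts faithfully, hence generically freely. So the stabilizer of a general
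$y\in Y$ maps isomorphically onto the kernel $Z$ of the action of the
Weyl group $N/T$ on $Y/T$. Let $S\subset N/T$ be the group of sign
changes. Elements of the stabilizer lying over $Z\cap S$ do not permute
the $t_i$. They act on the fiber over $y$ trivially if $n=2$, and by
scalars if $n=1$. Hence $Z\cap S$ is trivial if $n=2$, and cyclic if
$n=1$. In the latter case $S\simeq(\mZ/2)^4$ has no non-trivial
$\fS_5$-invariant element, so again $Z\cap S=1$. The normal subgroups
$Z$ and $S$ therefore commute. Since $S$ is its own centralizer, we get
$Z=1$.

By the no-name lemma,
\[
\sS^+_{5,n}\approx Y/N\times\mP^4\approx(Y\times\mP(\ft))/N.
\]
Finally $\mP(\fg)\approx G\times^N\mP(\ft)$, because a regular semisimple
element lies in a unique Cartan subalgebra.
\end{proof}

\begin{thm}
\label{thm:five}
The moduli spaces $\sS^+_{5,1}$ and $\sS^+_{5,2}$ are rational.
\end{thm}

\begin{proof}
Fix an isotropic subspace $L$ of dimension five, with stabilizer
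$P\subset G$. For $\xi\in\fg$, let $b_\xi$ be the alternating form
$\langle\xi\,\cdot\,,\cdot\rangle$ on $L$. We write $x\wedge y\in\fg$ for
the map $z\mapsto\langle x,z\rangle y-\langle y,z\rangle x$. The symbols
$e_i,f_i$ denote mutually orthogonal hyperbolic pairs.

{\em The case $n=1$.} Each $U\in Y$ lies in a unique member of the family
of $L$. Hence $\sS^+_{5,1}\approx(\mP(L^*)\times\mP(\fg))/P$. The Weyl
group of type $D_5$ acts faithfully on $\mP(\ft)$, and $T$ acts
generically freely on $G/P$. So $N$ acts generically freely on
$G/P\times\mP(\ft)$, or equivalently, $P$ acts generically freely on
$\mP(\fg)$.

For $\xi\in\fg$ put
\[
F_1:=\ker b_\xi,\qquad F_2:=F_1+\xi F_1,\qquad F_4:=L\cap(\xi F_2)^\perp.
\]
Note that $\xi F_1\subset L^\perp=L$. For general $\xi$ this is a flag
$F_1\subset F_2\subset F_4\subset L$ with $\dim F_k=k$, as shown by the
example $L=\langle e_1,\dots,e_5\rangle$ and
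$\xi=f_2\wedge f_5+f_3\wedge f_4+f_1\wedge e_2$. The group $P$ is
transitive on such flags. Fix one, with stabilizer $Q$. The fiber over
it is open in $\mP(\Lambda)$, where
\[
\Lambda:=\{\xi\in\fg\mid \xi F_1\subset F_2,\ b_\xi(F_2,F_4)=0\}.
\]
The group $Q$ acts generically freely on $\mP(\Lambda)$, and it acts
linearly on $L^*\otimes F_1$ and on $(F_4/F_2)\otimes F_1$. By
Proposition \ref{prop:tools} (1) and (2),
\[
\sS^+_{5,1}\approx\mP(\Lambda)/Q\times\mP^4
\approx\bigl(\mP(\Lambda)\times\mP(F_4/F_2)\bigr)/Q\times\mP^3
\approx\mP(\Lambda)/B\times\mP^3,
\]
where $B$ is the stabilizer of a complete flag in $L$. This is a Borel
subgroup, so Miyata's theorem applies.

{\em The case $n=2$.} Here $\sS^+_{5,2}\approx\mP(\fg)/P$. Let $\Omega$ be
the variety of data $(F_1\subset\dots\subset F_5;\ell)$ such that
\begin{itemize}
\item $\dim F_k=k$, $F_1\subset L$ and $F_2\subset L^\perp$,
\item $F_3$, $F_4$ and $F_5$ are non-degenerate, and
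\item $\dim L\cap F_5^\perp=2$, and $\ell$ is a line in $L\cap F_5^\perp$.
\end{itemize}

We claim that $P$ is transitive on $\Omega$. Choose a basis
$v,w,v',u_1,u_2$ adapted to the flag, such that $v,v'$ is a hyperbolic
pair and $w,u_1,u_2$ are orthonormal and orthogonal to $v,v'$. The space
$L\cap F_3^\perp$ is maximal isotropic in $F_3^\perp$. Choose $e_1,e_2$ in
it with $\langle e_i,u_j\rangle=\delta_{ij}$, and put $f_i:=u_i-e_i/2$.
Choose a basis $e_3,e_4$ of $L\cap F_5^\perp$ with $e_4\in\ell$, and
complete by $f_3,f_4$ to a hyperbolic basis of $F_3^\perp$. In the
resulting basis, $L=\langle v,e_1,\dots,e_4\rangle$ and all the data have
a fixed form. Since $\Or_{11}=\SO_{11}\times\{\pm1\}$, the claim follows.

For $\xi\in\fg$ put
\[
F_1:=\ker b_\xi,\qquad F_{k+1}:=F_k+\xi F_k,\qquad \ell:=L\cap F_6^\perp.
\]
For general $\xi$ this is a point of $\Omega$. Indeed, the inclusions
$F_1\subset L$ and $F_2\subset L^\perp$ are automatic, and the other
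conditions are open. They hold for
\[
\xi=v'\wedge w+v\wedge u_1+u_1\wedge u_2+u_2\wedge f_3+f_3\wedge f_4,
\]
which has $\ker b_\xi=\mC v$ and sends $v,w,v',u_1,u_2$ to
$w,-v',u_1,u_2-v,f_3-u_1$. A fiber of $\mP(\fg)\dashrightarrow\Omega$ is
open in the linear subspace given by $\xi F_k\subset F_{k+1}$ for
$k\leq4$ and $\xi F_5\subset\ell^\perp$. The stabilizer of a point of
$\Omega$ preserves the complete flag
\[
\ell\subset L\cap F_5^\perp\subset L\cap F_4^\perp\subset
L\cap F_3^\perp\subset L,
\]
so it lies in a Borel subgroup. We conclude by Proposition
\ref{prop:tools} (2) and (3).
\end{proof}

\subsection{Genus six}~

We now let the quadratic forms vary instead of the subspace. Fix
$W'=W_1\oplus\dots\oplus W_5$ with $\dim W_i=3$. Let $Z$ be the variety
of pairs $(q,U)$, where $q=\bigoplus q_i$ is a sum of non-degenerate
quadratic forms on the $W_i$, and $U\in\Gr(7,W')$ is isotropic for $q$.
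It is irreducible of dimension $30+28=58$. By Proposition
\ref{prop:models} and the slice lemma,
\begin{equation}
\label{eq:six}
\sS^+_{6,1}\approx(\mP^3\times Z)/(\GL_3\wr\fS_5).
\end{equation}

\begin{lem}
\label{lem:dominant}
The projection $Z\to\Gr(7,W')$ is birationally an equivariant vector
bundle $\sK$ of rank two.
\end{lem}

\begin{proof}
For each $U$, the possibly degenerate forms $\bigoplus q_i$ vanishing on
$U$ make up a vector space of dimension at least $30-28=2$. Over an open
subset of the Grassmannian these spaces form a vector bundle $\sK$, with
$\dim\sK\geq56+2=58$. By symmetry, at a general point of $\sK$ all the
$q_i$ have the same rank $r\geq1$.

For a form of rank $5r$ on $W'$, the isotropic $7$-dimensional subspaces
meeting the radical in dimension $j$ depend on
$7(15-5r-j)+\dim\OG(7-j,5r)$ parameters. The maximum is $31$ for $r=2$
and $38$ for $r=1$. The forms themselves depend on $25$ and $15$
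parameters respectively. Both totals are less than $58$, so $r=3$. Hence
$Z$ and $\sK$ share a dense open subset, and $\sK$ has rank two.
\end{proof}

\begin{lem}
\label{lem:twisted}
Let $K=k(t)$ be an extension of degree five of a field $k\supset\mC$.
Let $G$ be the quotient of the $k$-group $R_{K/k}\GL_3$ by the scalars
$\mathbb{G}_{m,k}$, and let $X$ be the Grassmannian of $8$-dimensional
$k$-subspaces $\Lambda\subset K^3$. Then $G$ acts generically freely on
$X$, and $X/G$ is $k$-rational. Moreover,
$\dim\Lambda\cap t^{-1}\Lambda=1$ for general $\Lambda$.
\end{lem}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis, $\Pi:=ke_2+ke_3$ and
$K_1:=k+kt$. Denote by $\overline\Lambda$ the image of $\Lambda$ in
$K^3/Ke_1=K\otimes\Pi$. Let $X'\subset X$ be defined by
\[
\Lambda\cap Ke_1=K_1e_1,\qquad \overline\Lambda\supset K_1\otimes\Pi.
\]
It is a vector bundle over $\Gr(2,(K/K_1)\otimes\Pi)$ with fiber
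$\Hom_k(\overline\Lambda,K/K_1)$, so $\dim X'=8+18=26$. It is stable under
the subgroup $G'=\Hom_k(\Pi,K)\rtimes\GL(\Pi)$ of $G$ which preserves
$ke_1$ and $\Pi+Ke_1$. Consider the open subset $X''\subset X'$ where
\[
\Lambda\cap t^{-1}\Lambda=ke_1,\qquad
\overline\Lambda\cap t^{-1}\overline\Lambda=\Pi.
\]
Since $1,t,\dots,t^4$ are linearly independent, $X''$ contains
\[
\Lambda_0:=\langle e_1,\ te_1,\ e_2,\ e_3,\ te_2+t^3e_1,\ te_3+t^4e_1,\
t^3e_2,\ t^3e_3\rangle .
\]
An element of $G$ which takes a point of $X''$ into $X''$ lies in $G'$.
Thus $G\times^{G'}X''\to X$ is injective on geometric points. Both sides
have dimension $44-14+26=56$, so the map is birational.

The group $\Hom_k(\Pi,K)$ acts on the fibers of $X'$ by translations. The
action is free on the fiber containing $\Lambda_0$, since
$a,ta,t^3a\in K_1$ forces $a=0$. So the quotient is generically a
$\GL(\Pi)$-linearized vector bundle $\sE$ of rank eight, on which the
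scalars act as they do on $\Pi^*$. Its base is equivariantly birational
to $\End(\Pi)^{\oplus2}$, on which $\PGL(\Pi)$ acts generically freely.
By the no-name lemma, $\Hom(\Pi^*,\sE)$ has a basis of invariant rational
sections. Four general combinations of them identify $\sE$ generically
with $(\Pi^*)^{\oplus4}$. Hence
\[
X/G\approx\bigl(\End(\Pi)^{\oplus2}\oplus(\Pi^*)^{\oplus4}\bigr)/\GL(\Pi).
\]
As $\GL(\Pi)$ is simply transitive on the bases of $\Pi^*$, the action is
generically free and the quotient is birational to $\mA_k^{12}$.
\end{proof}

\begin{thm}
\label{thm:six}
The moduli space $\sS^+_{6,1}$ is rational.
\end{thm}

\begin{proof}
The field $k:=\mC(\mP^3)^{\fS_5}$ is rational. Multiplying the $t_i$ by
$\sum t_j^2/\sum t_j^3$, we regard them as rational functions on $\mP^3$.
Put $K:=k(t_1)$. Galois descent from $\mC(\mP^3)$ to $k$ turns $W'$ and
its dual into $K^3$, and turns $\GL_3^5$ into $R_{K/k}\GL_3$. Replacing
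$U$ by its annihilator $\Lambda$, it turns $\Gr(7,W')$ into the variety
$X$ of Lemma \ref{lem:twisted}. The scalars act on the fibers of $\sK$
with weight $\pm2$. So by (\ref{eq:six}) and Lemma \ref{lem:dominant},
the function field of $\sS^+_{6,1}$ is that of the $k$-variety
$\mP(\sK)/G$. After a twist by a power of the line bundle
$\Lambda\cap t^{-1}\Lambda$, the bundle $\sK$ is $G$-linearized. Hence
$\mP(\sK)/G\approx X/G\times\mP^1$, which is $k$-rational.
\end{proof}

\section{The diagonal of the moduli space in genus five}
\label{section:diag}

For a general canonical curve $C$ of genus five, the singular quadrics
containing $C$ have rank four and form a smooth plane quintic $\Gamma_C$
in the net. Let $\sT$ be the moduli space of triples $(C,\theta,\gamma)$,
with $(C,\theta)\in\sS_5^+$ general and $\gamma\in\Gamma_C$. It is
irreducible of dimension $13$. The main point of this section is that
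$\sT$ is stably rational.

\subsection{Spin curves on a singular quadric}~

Put $G:=\Or_8/\pm1$, and consider its subgroups
\[
N:=(\Or_2\wr\fS_4)/\pm1,\qquad H:=(\Or_4\wr\fS_2)/\pm1.
\]
The group $N$ is the normalizer of a maximal torus $T$. The variety $G/H$
is irreducible of dimension $16$. It parameterizes the unordered
orthogonal decompositions of $\mC^8$ into two subspaces of dimension four.

\begin{prop}
\label{prop:T}
The group $N$ acts generically freely on $\sM_{0,4}\times G/H$, and the
quotient is birational to $\sT$.
\end{prop}

\begin{proof}
Choose coordinates $(x_0:\dots:x_3:z)$ in which the vertex of $\gamma$ is
$x=0$. The vertex is not on the smooth curve $C$, so we can write $C$ as
\[
q_0(x)=0,\qquad z^2=q_1(x),\qquad z\,\ell(x)=q_2(x),
\]
with $\gamma=\{q_0=0\}$ and $\ell$ linear. For general $(C,\gamma)$ we may
take the coefficients general. The hyperplane $\ell=0$ is intrinsic: it
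is the tangent hyperplane at the vertex to the other quadrics of the net
through this point.

The two rulings of the surface $\{q_0=0\}\subset\mP^3$ project it onto the
conic $R:=\{q_0=\ell=0\}$. They give maps $f_1,f_2\colon C\to R$ of degree
four, and $(f_1,f_2)$ is birational onto a curve of bidegree $(4,4)$.
The divisor $D$ where $f_1=f_2$ is cut out by $\ell$. It consists of eight
distinct points, two over each of the four points $t_1,\dots,t_4$ of
$R\cap\{q_2=0\}$.

Choose a coordinate $t$ on $R$ for which the $t_i$ are finite, and put
$P_j:=f_j^*(\infty)$. The divisors $P_1,P_2,D$ are disjoint, and
$f_1-f_2$ has divisor $D-P_1-P_2$. Put $V_j:=H^0(\theta(P_j))$. Since
$\theta$ is ineffective, we have
\[
W:=H^0(\theta(P_1+P_2))=V_1\oplus V_2,
\]
and evaluation gives an isomorphism
\[
W\simeq H^0(\theta|_D)=W_1\oplus\dots\oplus W_4,
\]
where $W_i$ is the part supported over $t_i$. Consider the non-degenerate
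form $\sum_{x\in D}\Res_x\bigl(ss'/(f_1-f_2)\bigr)$ on $W$. The planes $W_i$
are mutually orthogonal, and $V_1\perp V_2$ by the residue theorem. We thus
obtain an $N$-orbit in $\sM_{0,4}\times G/H$.

This orbit does not depend on $t$. An affine change of $t$ rescales the
form. Replacing $t$ by $1/(t-a)$ replaces $V_j$ by $(f_j-a)^{-1}V_j$, and
$f_1-f_2$ by $-(f_1-f_2)/((f_1-a)(f_2-a))$. Multiplication by
$(t_i-a)^{-1}$ on $W_i$ identifies the old and the new data, up to the
sign of the form.

Conversely, the data determine $(C,\theta,\gamma)$. Let $\pi_j$ be the
projection of $W$ to $V_j$, and let $\tau$ act on $W_i$ as $t_i$. Then
$\tau$ is multiplication by $f_2$ on $V_1$ and by $f_1$ on $V_2$. Hence, for
$x\in C\setminus(P_1\cup P_2)$, evaluation at $x$ kills the image of
$\tau-f_2(x)\pi_1-f_1(x)\pi_2$. The polynomial
\[
\det(\tau-y_2\pi_1-y_1\pi_2)
\]
has bidegree $(4,4)$ and vanishes on the image of $(f_1,f_2)$, so it is the
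reduced equation of this curve. This recovers $C$, $f_1$ and $f_2$, hence
$\gamma$. At a smooth point of the image the matrix has corank one, and its
cokernel recovers the evaluation map $C\to\mP(W^*)$. The system
$|\theta(P_1+P_2)|$ has no base point, because $H^1(\theta)=0$ and
$P_1+P_2-x$ is equivalent to an effective divisor for every $x$. So we
also recover $\theta$.

In the same way, an element of the stabilizer induces an automorphism of
$C$, which is trivial for general $C$. The pencils $f_1,f_2$ are distinct,
so this element neither interchanges the $V_j$ nor permutes the $t_i$. It
therefore commutes with $\tau,\pi_1,\pi_2$, and fixes each point of the
irreducible non-degenerate image of $C$ in $\mP(W^*)$. Hence it is a scalar.
Since $1+16-4=13$, Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{cor}
\label{cor:T}
We have $\sT\sim BH$.
\end{cor}

\begin{proof}
The curve $\sM_{0,4}$ is equivariantly birational to the projectivization
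of the two-dimensional irreducible representation of $\fS_4$. The group $N$
acts generically freely on $G/H\times\ft$, because $T$ acts faithfully on
$G/H$ and $N/T$ acts faithfully on $\ft$. By the no-name lemma,
\[
\sT\sim(\sM_{0,4}\times G/H\times\ft)/N\sim(G/H\times\ft)/N
\approx(G/H\times\so_8)/G\approx\so_8/H,
\]
and the last action is generically free.
\end{proof}

\subsection{Stable rationality}~

\begin{prop}
\label{prop:BH}
The class $BH$ is stably rational. Hence so is $\sT$.
\end{prop}

\begin{proof}
We first use Lemma \ref{lem:section} to replace $H$ by a group whose
identity component is a torus. We then compute the invariants.

{\em Step 1.} The group $(\GL_4\wr\fS_2)/\pm1$ has a dense orbit on pairs
of symmetric forms, with stabilizer $H$. It also has a dense orbit on pairs
of alternating forms, with stabilizer $H_1:=(\Sp_4\wr\fS_2)/\pm1$. Hence
$BH\sim BH_1$.

Let $H_1$ act on pairs of traceless self-adjoint operators on the two
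symplectic spaces. A general such operator has two symplectic eigenplanes.
Fixing the four eigenplanes, we get $BH_1\sim BH_2$, where
\[
H_2:=(\SL_2^4\rtimes\Delta)/\pm1
\]
and $\Delta\subset\fS_4$ is the dihedral group preserving the partition
$\{1,3\},\{2,4\}$.

The group $\Delta$ is the symmetry group of the square with vertices
$1,2,3,4$. Consider the families of $2\times2$ matrices $A_{ij}$, indexed by
ordered pairs of adjacent vertices, such that $A_{ji}$ is the adjugate of
$A_{ij}$. They form a representation of $H_2$, in which $\Delta$ permutes the
indices and $(g_i)$ sends $A_{ij}$ to $g_iA_{ij}g_j^{-1}$. A general family
can be made diagonal: choose $g_1$ to diagonalize $A_{12}A_{23}A_{34}A_{41}$,
and then $g_2,g_3,g_4$ to make $A_{12},A_{23},A_{34}$ scalar.

Suppose that $(g_i)$ takes a general diagonal family to a diagonal family.
The product around the square starting at $i$ has distinct eigenvalues, so
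$g_i$ is diagonal or antidiagonal. As $g_iA_{ij}g_j^{-1}$ is diagonal, all the
$g_i$ are of the same kind. Therefore $BH_2\sim BH_3$, where
\[
H_3:=T_3\rtimes(\Delta\times\langle\iota\rangle),\qquad
T_3:=(\mC^*)^4/\pm1.
\]
Here $\iota$ is the class of the element with all $g_i$ equal to
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It has order two
and inverts $T_3$.

{\em Step 2.} Put $\sigma_1:=(14)(23)\iota$, $\sigma_2:=(12)(34)\iota$ and
$\rho:=(13)$. They generate a dihedral group $\Delta'$ of order eight, and
$\Delta\times\langle\iota\rangle=\Delta'\times\langle\iota\rangle$. Let
$(s_1,\dots,s_4)$ denote a point of $T_3$. We define a $13$-dimensional
representation of $H_3$ by the following coordinates:
\begin{itemize}
\item $z_{ij}$, of weight $s_i/s_j$, for adjacent $i,j$,
\item $w_{13}^\pm$ and $w_{24}^\pm$, of weights $(s_1s_3)^{\pm1}$ and
$(s_2s_4)^{\pm1}$, and
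\item $\varepsilon$, fixed by $T_3$ and $\Delta'$, with
$\iota(\varepsilon)=-\varepsilon$.
\end{itemize}
The finite group permutes the first twelve coordinates as it permutes their
weights. These weights generate the character group of $T_3$.

The field $F$ of $T_3$-invariants is generated by $\varepsilon$ and the
monomials
\begin{gather*}
x_1:=z_{12}z_{21},\quad x_1':=z_{34}z_{43},\quad
x_2:=z_{23}z_{32},\quad x_2':=z_{14}z_{41},\\
c:=w_{13}^+w_{13}^-,\qquad c':=w_{24}^+w_{24}^-,\\
m_1:=w_{13}^+w_{24}^-z_{21}z_{43},\qquad m_2:=w_{13}^+w_{24}^-z_{23}z_{41}.
\end{gather*}
Indeed, modulo the first six monomials, an invariant Laurent monomial is a
product of powers of $m_1$ and of
$z_{12}z_{23}z_{34}z_{41}=x_1x_1'm_2/m_1$.

The element $\sigma_j$ interchanges $x_j$ with $x_j'$ and $c$ with $c'$, and
fixes the other generators. The element $\rho$ interchanges the subscripts
$1$ and $2$ of these generators, and fixes $c$ and $c'$. The element $\iota$
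fixes $x_j,x_j',c,c'$ and satisfies
\begin{equation}
\label{eq:norm}
m_j\,\iota(m_j)=cc'x_jx_j'\qquad(j=1,2).
\end{equation}
In particular the finite group acts faithfully on $F$, so the representation
is generically free.

Define $\iota$-invariant elements $\lambda_j,y_j,u_j,v_j\in F$ by
\begin{align*}
m_j&=\lambda_j(y_j+\varepsilon),& x_j&=\lambda_j(u_j+v_j),\\
\iota(m_j)&=\lambda_j(y_j-\varepsilon),& x_j'&=\lambda_j(u_j-v_j).
\end{align*}
Then (\ref{eq:norm}) reads $y_j^2-\varepsilon^2=cc'(u_j^2-v_j^2)$. Put
\[
F_0:=\mC(\lambda_1,\lambda_2,u_1,u_2,v_1,v_2,c,c',y_1-y_2).
\]
Subtracting the two relations, we find $y_1+y_2\in F_0$, and then
$\varepsilon^2\in F_0$. Thus $F=F_0(\varepsilon)$ and $F^\iota=F_0$. Since $F$
has transcendence degree nine, the nine generators of $F_0$ are algebraically
independent.

The group $\Delta'$ acts linearly on these generators. On the summand spanned
by $v_1,v_2$ it acts faithfully, as the reflection group of type $B_2$. By the
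no-name lemma, $F_0^{\Delta'}$ is purely transcendental over
$\mC(v_1^2+v_2^2,v_1^2v_2^2)$. Hence $BH\sim BH_3$ is stably rational. The last
assertion follows from Corollary \ref{cor:T}.
\end{proof}

\subsection{Parametrizations of coprime degrees}~

\begin{thm}
\label{thm:diag}
For large $m$, there are dominant rational maps
$\mP^{12+m}\dashrightarrow\sS_5^+\times\mP^m$ of degrees $5$ and $8$. Every
smooth projective model $X$ of $\sS_5^+$ has an integral decomposition of the
diagonal.
\end{thm}

\begin{proof}
Over an open subset of $\sM_5$, the spaces $H^0(\omega_C)$ and the nets of
quadrics form vector bundles. So the projective bundles below are Zariski
locally trivial.

The data $(C,\theta,\gamma,l)$, where $l$ is a line of the net through $\gamma$,
form a $\mP^1$-bundle over $\sT$. It is stably rational by Proposition
\ref{prop:BH}. Forgetting $\gamma$ gives a map of degree $\deg\Gamma_C=5$ onto a
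$\mP^2$-bundle over $\sS_5^+$.

The data $(C,\theta,p,h)$, where $h\subset\mP^4$ is a hyperplane through $p$, form
a $\mP^3$-bundle over $\sS^+_{5,1}$. It is rational by Theorem \ref{thm:five}.
Forgetting $p$ gives a map of degree $8$ onto a $\mP^4$-bundle over $\sS_5^+$.
Taking products with projective spaces proves the first assertion.

If a smooth projective variety is dominated by a projective space through a
map of finite degree $e$, then over every field extension its Chow group of
zero-cycles of degree zero is killed by $e$ (see \cite[\S 5]{AB} and \cite{Sch}).
For $X\times\mP^m$ this group is killed by $5$ and by $8$, so it vanishes. Since
$\CH_0$ is unchanged by taking the product with $\mP^m$, the group $\CH_0(X)$ is
universally trivial. This is equivalent to the second assertion
\cite[\S 5]{AB}.
\end{proof}

Universal triviality of $\CH_0$ implies that of unramified cohomology
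\cite[\S 5]{AB}. We therefore obtain:

\begin{cor}
The unramified cohomology groups
$H^i_{\mathrm{nr}}(\mC(\sS_5^+),\mathbb{Q}/\mZ)$ vanish for all $i>0$. In
particular, every smooth projective model of $\sS_5^+$ has trivial Brauer group.
\end{cor}

\end{document}
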